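# Lagrangian singularities of steady flows with finitely many harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width $\delta(t)$ of the analyticity strip of the Lagrangian map is studied for steady periodic flows with finitely many Fourier harmonics, in any dimension and without assuming integrability. At short times an incompressible flow either has an entire Lagrangian map or obeys a logarithmic law, which is found up to $o(1)$. At long times the exponential decay rate of $\delta$ equals the largest Lyapunov exponent over all invariant measures. For the 1:1:1 ABC flow, $\delta(t)\sim2\sqrt3\,e^{-\sqrt2t}$ and the nearest singularities approach stagnation points.

## 1. Introduction

The smallest scale of an analytic periodic field is the distance from the real domain to its nearest complex singularity, which fixes the exponential decay of its Fourier coefficients (Sulem, Sulem & Frisch 1983). A steady flow with finitely many harmonics has no such singularity in Eulerian coordinates. Its Lagrangian map can have one, because complex fluid particles can reach infinity in finite time. This also limits the analyticity of passive scalars, which are transported by that map.

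Pauls & Matsumoto (2005), hereafter PM, treated the cellular flow with stream function $\sin x_1\cos x_2$ by means of elliptic functions. They gave the width $\operatorname{arcsinh}(1/\sinh t)$, logarithmic at short times and exponential at long times. They conjectured the short-time law $n^{-1}\ln(1/nt)$ for steady Euler flows whose highest harmonic has degree $n$. They also asked whether chaos or hyperbolic stagnation points control the long-time behavior of three-dimensional flows, and whether the role of stagnation points is structurally stable. For ABC flows they reported preliminary evidence in favor of stagnation points.

Matsumoto, Bec & Frisch (2008) later found Lagrangian singularities numerically in unsteady planar flow. Lower bounds on the width, local in time, were proved by Zheligovsky & Frisch (2014) and by Constantin, Kukavica & Vicol (2016). The latter paper also contains an explicit upper bound for the cellular flow, due to Shnirelman. In complex analysis, Andersén (2000) characterized the fields with finitely many harmonics all of whose trajectories are entire in time, but did not locate the singularities of the others. We know of no earlier proof of sharp upper bounds outside explicitly solvable examples.

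Our aim is to obtain both asymptotic laws for the whole class. Let

$$v(x)=\sum_k v_k\,e^{ik\cdot x},\qquad k\in\mathbb Z^d,$$

be a real trigonometric polynomial vector field, and let $\phi_t$ be its Lagrangian map. Let $\delta(t)$ be the supremum of those $r$ for which $\phi_t$ extends holomorphically to $\Omega_r=\{z\in\mathbb C^d:|\operatorname{Im}z|<r\}$. The norm is Euclidean, as in the shell sums of PM.

In Section 2 we remove the coordinates that can be found by quadratures. What remains is called the *core* of $v$. If the wave vectors span $\mathbb R^d$, the core is $v$ itself. Let $S$ be the set of nonzero wave vectors of the core. Using the Fourier coefficients of the core, put

$$K=\max_{k\in S}|k|,\qquad \beta=\max_{\substack{k,k'\in S\\ |k|=K,\ k'\ne k}}\frac{K^2\,|k'\cdot v_k|}{K^2-k\cdot k'} .$$

**Theorem 1.** *Let $v$ be incompressible. If its core is trivial, $\phi_t$ is entire for all $t$. Otherwise $\beta>0$ and*

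$$\delta(t)=\frac1K\ln\frac{\ln(1/t)}{\beta\,t}+o(1),\qquad t\to0^+. \tag{1}$$

This proves the logarithmic law in a corrected form. It also shows that the formula of PM is too large by a factor $\sqrt2$ as $t\to0$.

For long times, define

$$M(t)=\max_{a\in\mathbb R^d}\|D\phi_t(a)\|,\qquad \Lambda=\lim_{t\to\infty}t^{-1}\ln M(t)\ \ge0 .$$

The limit exists by submultiplicativity, and $M(t)\ge e^{\Lambda t}$. It is the maximum of the top Lyapunov exponent over all ergodic invariant measures (Schreiber 1998).

**Theorem 2.** *Let $\Lambda>0$; incompressibility is not required. There is a constant $C$, and for each $\varepsilon>0$ a constant $c_\varepsilon>0$, such that for all large $t$*

$$c_\varepsilon\,e^{-(\Lambda+\varepsilon)t}\le\delta(t)\le C\,e^{-\Lambda t}. \tag{2}$$

*If $M(t)=O(e^{\Lambda t})$, one may take $\varepsilon=0$. When $\Lambda=0$, the lower bound still holds for $\varepsilon>0$.*

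**Theorem 3.** *For the 1:1:1 ABC flow,*

$$\delta(t)=\big(2\sqrt3+o(1)\big)e^{-\sqrt2\,t},\qquad t\to\infty, \tag{3}$$

*and the real parts of the nearest singularities approach the four stagnation points that have a one-dimensional unstable manifold. For every real trigonometric polynomial field sufficiently $C^3$-close to this flow, $\delta(t)\asymp e^{-\lambda t}$, where $\lambda$ is the largest eigenvalue of the velocity gradient at the continuations of those four points.*

Section 2 contains the reduction and an a priori bound on the continued map. Sections 3, 4 and 5 prove the three theorems in turn. A Liouville-type lemma needed in Section 4 is proved in Appendix A. Constants $C$ may change from line to line.

## 2. Analytic structure of the Lagrangian map

A complex trajectory *escapes by time $t$* if it does not exist on all of $[0,t]$. If no trajectory starting in $\Omega_r$ escapes by time $t$, then $\delta(t)\ge r$. We do not assume the converse: our upper bounds concern the analytic continuation of the single map $\phi_t$.

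We first describe the reduction, which is that of Andersén (2000). Set $V_0=\mathbb R^d$ and

$$V_{j+1}=\operatorname{span}\{k:\Pi_jv_k\ne0\},$$

where $\Pi_j$ is the orthogonal projection on $V_j$. By induction these rational subspaces decrease, so they stabilize at some $V$, with projection $\Pi$. The field $\Pi_jv$ depends only on $\Pi_{j+1}x$. In particular $\Pi v$ is a periodic field on $V$. This is the core; it is trivial if $V=\{0\}$. Its wave vectors span $V$, and it is incompressible if $v$ is.

Given the projection $\Pi z(s)$ of a trajectory, the other coordinates follow by successive quadratures. Hence a trajectory escapes only if its projection does, and a trivial core gives an entire $\phi_t$. Also $\Pi\phi_t$ is the Lagrangian map of the core composed with $\Pi$, so $\delta$ is at most the width for the core.

The lower bound in (1) will be proved by excluding escape. It therefore suffices to prove Theorem 1 for the core. In the rest of this section and in the proof of (1), **$v$ is incompressible and $S$ spans $\mathbb R^d$**. The period lattice plays no role. Since $S=-S$, the function

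$$h(y)=\max_{k\in S}k\cdot y$$

is a norm.

We shall twice use a standard iteration. Suppose that $f\ge0$ is bounded on $[a,b]$ and that

$$f(r)\le\tfrac12f(r')+A+B\ln^+\frac1{r'-r}\qquad(a\le r<r'\le b).$$

Applying this along $r_n=b-2^{-n}(b-a)$ and summing gives

$$f(a)\le2A+4B\ln2+2B\ln^+\frac1{b-a}. \tag{4}$$

The next bound is an analogue of Schottky's theorem. Its constant does not depend on time.

**Lemma 1.** *There is $C=C(v)$ such that, if $\phi=\phi_t$ is holomorphic in $\Omega_\rho$ with $\rho<\infty$, then for $z\in\Omega_\rho$*

$$h(\operatorname{Im}\phi(z))\le h(\operatorname{Im}z)+C\Big(1+\ln(1+\rho)+\ln^+\frac1{\rho-|\operatorname{Im}z|}\Big). \tag{5}$$

*Proof.* Steadiness and incompressibility give, on the real domain and hence in $\Omega_\rho$,

$$v\circ\phi=(D\phi)\,v,\qquad\det D\phi=1 .$$

The operators $\mathcal D_j=\sum_l((D\phi)^{-1})_{lj}\,\partial_l$ satisfy $\mathcal D_j(f\circ\phi)=(\partial_jf)\circ\phi$. Because the determinant is 1, their coefficients are polynomials in the entries of $D\phi$.

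For $k\in S$ choose a polynomial $P_k$ that equals 1 at $ik$ and vanishes at $ik'$ for all other $k'\in S\cup\{0\}$. Then

$$v_k\,e^{ik\cdot\phi}=P_k(\mathcal D)\big[(D\phi)\,v\big]. \tag{6}$$

The right side is a fixed polynomial in derivatives of $\phi$ of order at least one. It is linear in $v$ and its derivatives, which are $O(e^{h(\operatorname{Im}z)})$.

Let $m(r)=\sup_{|\operatorname{Im}z|\le r}|\operatorname{Im}\phi(z)|$. This is finite for $r<\rho$, since $\phi(z)-z$ is periodic. Let $|\operatorname{Im}z|\le r<r'<\rho$. Interior estimates for the harmonic function $\operatorname{Im}\phi$ give $|\partial^\alpha\phi(z)|\le C_\alpha m(r')(r'-r)^{-|\alpha|}$ for $|\alpha|\ge1$. Taking logarithms in (6) and maximizing over $k$,

$$h(\operatorname{Im}\phi(z))\le h(\operatorname{Im}z)+C+C\ln(1+m(r'))+C\ln^+\frac1{r'-r}. \tag{7}$$

As $h$ is a norm, it follows that

$$m(r)\le\tfrac12m(r')+C(1+\rho)+C\ln^+\frac1{r'-r}.$$

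By (4) on $[r,(r+\rho)/2]$ we get $m(r)\le C\big(1+\rho+\ln^+\frac1{\rho-r}\big)$. Inserting this in (7), with $r=|\operatorname{Im}z|$ and $r'=(r+\rho)/2$, gives (5). ∎

## 3. Short-time behavior

Far from the real domain one harmonic usually dominates. Since $k\cdot v_k=0$, it moves a particle along a straight line until another harmonic catches up. We show that this delay determines $\delta$.

Because $S$ spans, $\beta>0$. Put $\tau_*=K/\beta$, fix $0<\tau<\tau_*$, and for small $t$ let $r$ be the large root of $t=\tau re^{-Kr}$. Then

$$r=\frac1K\ln\frac{\tau\ln(1/t)}{Kt}+o(1). \tag{8}$$

*Lower bound.* Consider a trajectory starting at $c=a+ib$ with $|b|\le r$. Choose $k\in S$ maximizing $|e^{ik\cdot c}|=e^{-k\cdot b}$.

If $-k\cdot b\le Kr-2\ln r$, the speed on the unit ball about $c$ is $O(e^{Kr}/r^2)$. The particle then moves by $O(1/r)$ in time $t$ and does not escape.

Otherwise, for large $r$, we have $|k|=K$ and $|b+rk/K|^2=O(r\ln r)$. Set

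$$\ell(s)=c+s\,v_ke^{ik\cdot c},\qquad0\le s\le t,$$

and note that $s|e^{ik\cdot c}|\le\tau r$. Since $\tau<\tau_*$, there is $\eta>0$ such that every $k'\in S\cup\{0\}$ other than $k$ satisfies

$$-k'\cdot\operatorname{Im}\ell(s)\le\Big(\frac{k\cdot k'}K+\tau|k'\cdot v_k|\Big)r+o(r)\le(K-\eta)r .$$

Let $u=z-\ell$, where $z$ is the trajectory. As long as $|u|\le1$, we have, using $k\cdot\ell=k\cdot c$,

$$\dot u=v_ke^{ik\cdot c}\big(e^{ik\cdot u}-1\big)+O(e^{(K-\eta)r}).$$

Taking the product with $k$ removes the first term, so $k\cdot u=O(re^{-\eta r})$. Substituting back gives $u=O(r^2e^{-\eta r})$. Thus $|u|$ never reaches 1, the trajectory does not escape, and

$$\phi_t(c)=c+t\,v_ke^{ik\cdot c}+o(1). \tag{9}$$

All estimates are uniform in $c$. Hence $\delta(t)\ge r$. Letting $\tau\uparrow\tau_*$ in (8) gives the lower bound in (1).

*Upper bound.* Keep $\tau$ fixed. Suppose that for some $L>0$ we have $\delta(t)>r+L$ along a sequence $t\to0$. Let $k,k'$ attain the maximum defining $\beta$. For $-1<\operatorname{Re}\zeta<L$ put

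$$c(\zeta)=-i(r+\zeta)\frac kK,\qquad F_t(\zeta)=\frac{\phi_t(c(\zeta))-c(\zeta)}r .$$

For $\operatorname{Re}\zeta<0$, formula (9) gives $F_t(\zeta)\to\tau v_ke^{K\zeta}$. By Lemma 1 with $\rho=r+L$, the functions $\operatorname{Im}F_t$ are locally uniformly bounded in the whole strip. So the $F_t$ are locally uniformly bounded too, and by Vitali's theorem the convergence holds throughout the strip.

Lemma 1 also gives $-k'\cdot\operatorname{Im}\phi_t(c(\zeta))\le Kr+O(\ln r)$. Dividing by $r$ and passing to the limit,

$$\frac{k\cdot k'}K-\tau\operatorname{Im}\big(k'\cdot v_k\,e^{K\zeta}\big)\le K .$$

Optimize over $\operatorname{Im}\zeta$ and let $\operatorname{Re}\zeta\to L$. This yields $\tau e^{KL}\le\tau_*$. Therefore $\delta(t)\le r+K^{-1}\ln(\tau_*/\tau)+o(1)$, which by (8) completes the proof of Theorem 1. ∎

For the cellular flow, $S=\{(\pm1,\pm1)\}$, $K=\sqrt2$ and $\beta=1/2$. Thus

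$$\delta(t)=\frac1{\sqrt2}\ln\frac{2\ln(1/t)}t+o(1),$$

whereas PM give $\ln(2/t)$.

The discrepancy can be checked by hand. With $p=z_1+z_2$ and $q=z_1-z_2$ the equations are $\dot p=-\cos q$, $\dot q=\cos p$. On the invariant plane $p=-\pi/2+iP$, $q=\pi/2+iQ$ they become

$$\dot P=\sinh Q,\qquad\dot Q=\sinh P .$$

The singularity of PM lies on the line $P=Q$. The particle starting at $(P_0,0)$ is at distance only $P_0/\sqrt2$ from the real domain, and it escapes at time

$$\int_0^\infty\frac{dQ}{\sqrt{(\cosh Q+\cosh P_0-1)^2-1}}\sim2P_0e^{-P_0}\qquad(P_0\to\infty).$$

This agrees with (1). The formula of PM is exact for a different norm, $N=|y_1|+|y_2|=\max(|\operatorname{Im}p|,|\operatorname{Im}q|)$. Indeed $\dot N\le\sinh N$, with equality on $P=Q$.

## 4. Long-time behavior

Now $v$ is any real trigonometric polynomial field. Along a real trajectory $x(s)$, a complex perturbation $u$ obeys

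$$\dot u=Dv(x(s))\,u+R(s,u).$$

For $|u|\le1$ we have $|R|\le C|u|^2$ and $\|\partial_uR\|\le C|u|$, uniformly in the trajectory.

*Lower bound.* Suppose that $M(s)\le Ae^{\lambda s}$ with $\lambda>0$, and take $u(0)=ib$. While $|u|\le1$, Duhamel's formula gives

$$|u(s)|\le Ae^{\lambda s}|b|+CA\int_0^se^{\lambda(s-s')}|u(s')|^2\,ds'.$$

A continuity argument then shows that, for some $c=c(v,A,\lambda)>0$,

$$|u(s)|\le2A|b|e^{\lambda s}\qquad\text{as long as }|b|e^{\lambda s}\le c. \tag{10}$$

Hence $\delta(t)\ge ce^{-\lambda t}$. This proves all the lower bounds in Theorem 2.

*Upper bound.* We construct a complex unstable curve with expansion rate $\Lambda$, and show that it would be entire if $\delta$ were too large.

The first step is a selection argument in the manner of Pliss (1972). Fix $\lambda<\Lambda$. For large $T$, take a solution $e(s)$ of the linearized equation along a real trajectory, with $|e(0)|=1$ and $|e(T)|=M(T)$. Let $s_T$ maximize $e^{-\lambda s}|e(s)|$ on $[0,T]$. The maximum is at least $e^{(\Lambda-\lambda)T}$, so $s_T\to\infty$. After moving the time origin to $s_T$ and renormalizing, $|e(0)|=1$ and $|e(s)|\le e^{\lambda s}$ on $[-s_T,0]$.

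Let $T\to\infty$ and then $\lambda\uparrow\Lambda$. By compactness of the unit tangent bundle of the torus, we obtain a real trajectory $x(s)$ and a linearized solution with

$$|e(0)|=1,\qquad|e(s)|\le e^{\Lambda s}\quad(s\le0).$$

Next, for complex $\xi$, consider the Lyapunov–Perron equation

$$u(s)=\xi\,e(s)+\int_{-\infty}^sD\phi_{s-s'}(x(s'))\,R(s',u(s'))\,ds'. \tag{11}$$

We have $M(s)\le Ae^{3\Lambda s/2}$ for some $A$. If $|u(s')|\le2|\xi|e^{\Lambda s'}$, the integral is therefore $O(|\xi|^2e^{2\Lambda s})$, and the Lipschitz estimate is analogous. So there is $\xi_0>0$ with the following property. Whenever $s_1\le0$ and $|\xi|e^{\Lambda s_1}\le\xi_0$, the right side of (11) is a contraction of the ball of radius $2|\xi|$ in the norm $\sup_{s\le s_1}e^{-\Lambda s}|u(s)|$.

The fixed point gives a family of complex trajectories $G(s,\xi)=x(s)+u(s,\xi)$. It is defined for $s\le0$ and $|\xi|<\xi_0e^{-\Lambda s}$, is holomorphic in $\xi$, and satisfies

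$$|G(s,\xi)-x(s)|\le2|\xi|e^{\Lambda s},\qquad\partial_\xi G(s,0)=e(s)\ne0. \tag{12}$$

Suppose now that the upper bound in (2) fails, so that $\delta(t_n)e^{\Lambda t_n}\to\infty$ for some $t_n\to\infty$. For $s\le0$ and small $\xi$,

$$G(s,\xi)=\phi_{t_n}\big(G(s-t_n,\xi)\big).$$

By (12), the right side is holomorphic for $|\xi|<e^{\Lambda t_n}\min(\xi_0,\delta(t_n)/2)$. These radii tend to infinity. Thus $G(s,\cdot)$ is entire for each real $s\le0$.

We pass to complex $s$ by a Hartogs-type argument; Forstnerič (1996) makes a related passage from real to complex time. Solving the differential equation in complex time shows that $G$ is holomorphic near $\bar\Delta\times\{0\}$, where $\Delta$ is a small disc centered at $s=-1$. Write $G=\sum g_n(s)\xi^n$.

The subharmonic functions $n^{-1}\ln|g_n|$ are uniformly bounded above on $\bar\Delta$. They tend to $-\infty$ at each point of the real diameter. In each half-disc this diameter has positive harmonic measure, so by Fatou's lemma they tend to $-\infty$ everywhere in $\Delta$. By Hartogs' lemma the convergence is locally uniform. Hence $G$ is holomorphic on $\Delta\times\mathbb C$, where it satisfies $\partial_sG=v(G)$.

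Such families are very restricted, as the following lemma, proved in Appendix A, shows.

**Lemma 2.** *Let $\Delta$ be a disc and let $G:\Delta\times\mathbb C\to\mathbb C^d$ be holomorphic, with $\partial_sG=v(G)$ and $\partial_\xi G\not\equiv0$. Then for some $l\in\mathbb Q^d$ the function $l\cdot\partial_\xi G$ is independent of $s$ and not identically zero.*

For $|\xi|<\xi_0$, the function $l\cdot\partial_\xi G(s,\xi)$ is real analytic in $s<0$. It is constant near $s=-1$, hence for all $s<0$. By (12) and Cauchy's estimate it tends to zero as $s\to-\infty$. So it vanishes identically, which contradicts Lemma 2. Theorem 2 is proved. ∎

The cellular flow has $M(t)=e^t$, and its width is at least $2^{-1/2}\operatorname{arcsinh}(1/\sinh t)$ by Section 3. So the upper bound in (2) is attained up to the constant.

Two general consequences follow. First, let $v$ be planar and incompressible. An ergodic measure that is not concentrated at a stagnation point has a zero exponent along $v$, and therefore two zero exponents. So if $v$ has hyperbolic stagnation points, the decay rate of $\delta$ is the largest of their eigenvalues.

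Second, in any dimension, Ruelle's (1978) inequality and the variational principle give $h_{\rm top}\le d\Lambda$. Positive topological entropy therefore forces exponential decay of $\delta$, whether or not there are stagnation points.

## 5. The ABC flow

With indices taken modulo 3, the 1:1:1 flow is

$$v_j=\sin x_{j-1}+\cos x_{j+1}.$$

Here $K=1$ and $\beta=1/2$, so $\delta(t)=\ln\big(2t^{-1}\ln(1/t)\big)+o(1)$ at short times.

For a unit vector $e$, the stretching rate $\sigma(x,e)=e\cdot Dv(x)e$ satisfies

$$\sigma=\sum_je_j\big(e_{j+1}\cos x_j-e_{j-1}\sin x_j\big)\le\sum_j\sqrt{e_j^2(1-e_j^2)}\le\sqrt2. \tag{13}$$

The last step uses the strict concavity of $\sqrt{p(1-p)}$. Equality holds exactly when $e=\nu/\sqrt3$ with $\nu\in\{\pm1\}^3$ and $x=p$, where

$$\cos p_j=\nu_j\nu_{j+1}/\sqrt2,\qquad\sin p_j=-\nu_j\nu_{j-1}/\sqrt2 .$$

This defines a set $\mathcal P$ of four points of the torus. Direct substitution gives

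$$v(p+w\nu)=\sqrt2\,\nu\sin w,\qquad Dv(p)=(\nu\nu^{T}-I)/\sqrt2. \tag{14}$$

So the points of $\mathcal P$ are stagnation points with eigenvalues $\sqrt2,-1/\sqrt2,-1/\sqrt2$ and straight unstable manifolds, as described by Dombre et al. (1986). Dorch (2000) noted that they are local extrema of the stretching rate. By (13) they are global maxima, and $M(t)=e^{\sqrt2t}$.

*Upper bound in (3).* On the complex line $p+w\nu$, equation (14) integrates to

$$\tan(w/2)=\zeta e^{\sqrt2s}$$

with a constant $\zeta$. The particle reaches infinity exactly when the right side equals $\pm i$. Thus $\phi_t(p+ib\nu)\to\infty$ as $b\uparrow2\operatorname{artanh}e^{-\sqrt2t}$, and

$$\delta(t)\le2\sqrt3\,\operatorname{artanh}e^{-\sqrt2t}. \tag{15}$$

*Lower bound and location.* Put $g(x)=\sqrt2-\max_e\sigma(x,e)$. This function is Lipschitz, nonnegative, and zero only on $\mathcal P$. Since $\operatorname{Im}v(x+iy)=Dv(x)y+O(|y|^3)$, a complex trajectory $x+iy$ with $0<|y|\le1$ obeys

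$$\frac d{ds}\ln|y|\le\sqrt2-g(x)+C|y|^2. \tag{16}$$

Let $c_n$ be initial points that escape by times $t_n\to\infty$, with $\mu_n=|\operatorname{Im}c_n|e^{\sqrt2t_n}$ bounded. Let $Z_n$ be the trajectory with $Z_n(-t_n)=c_n$. By (10) there is $s_0>0$ such that $|\operatorname{Im}Z_n(s)|\le2\mu_ne^{\sqrt2s}\le1$ for $-t_n\le s\le-s_0$. Integrating (16) gives, in that range,

$$\ln\mu_n\ge\ln\big(|\operatorname{Im}Z_n(s)|e^{-\sqrt2s}\big)+\int_{-t_n}^sg(\operatorname{Re}Z_n)\,ds'-Ce^{2\sqrt2s}. \tag{17}$$

Modulo periods, a subsequence of $Z_n$ converges locally uniformly on $(-\infty,-s_0]$ to a trajectory $Z$. This trajectory escapes by time 0, since otherwise continuous dependence would prevent the $Z_n$ from escaping. In particular $Z$ is not real.

By (17) at $s=-s_0$ and Fatou's lemma, $\int_{-\infty}^{-s_0}g(\operatorname{Re}Z)\,ds<\infty$. The integrand is Lipschitz, so it tends to zero as $s\to-\infty$. Hence $Z(s)$ tends to a point $p\in\mathcal P$.

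It follows that $Z$ lies on the complex unstable manifold of $p$, which is the line $p+w\nu$. Escape by time 0 requires $\zeta$ to be purely imaginary with $|\zeta|\ge1$. Therefore

$$\lim_{s\to-\infty}|\operatorname{Im}Z(s)|e^{-\sqrt2s}=2\sqrt3\,|\zeta|\ge2\sqrt3 .$$

In (17) let $n\to\infty$ and then $s\to-\infty$. Since the argument applies to every subsequence,

$$\liminf_{n\to\infty}\Big(\ln\mu_n-\int_{-t_n}^{1-t_n}g(\operatorname{Re}Z_n)\,ds\Big)\ge\ln(2\sqrt3). \tag{18}$$

Thus, for any $\varepsilon>0$ and large $t$, no particle with $|\operatorname{Im}c|\le(2\sqrt3-\varepsilon)e^{-\sqrt2t}$ escapes by time $t$. Together with (15), this proves (3).

Now let $c$ be a nearest singularity, that is, a point with $|\operatorname{Im}c|=\delta(t)$ across which $\phi_t$ cannot be continued. The segment from $\operatorname{Re}c$ to $c$ contains a point that escapes by time $t$; otherwise the differential equation would supply the continuation. For such points $\mu_n\le2\sqrt3+o(1)$ by (15). So the integral in (18) tends to zero. As its integrand is uniformly Lipschitz, $g(\operatorname{Re}c)\to0$, and $\operatorname{Re}c$ approaches $\mathcal P$.

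*Structural stability.* We use an auxiliary function on the unit tangent bundle, a standard device for bounding Lyapunov exponents (see Oeri & Goluskin 2022). The linearized flow induces on $\mathbb T^3\times S^2$ the field $X=(v,\ Dv\,e-\sigma e)$. The logarithm of the length of a tangent vector grows at the rate $\sigma$.

By (14), the eight points $(p,\pm\nu/\sqrt3)$ are nondegenerate zeros of $X$. They are also nondegenerate maxima of $\sigma$. Indeed, near each of them

$$\sigma=\sum_j\sqrt{e_j^2(1-e_j^2)}\,\cos\big(x_j-\theta_j(e)\big)$$

with smooth functions $\theta_j$.

Let $\tilde v$ be $C^3$-close to $v$. Then $\tilde X$ and $\tilde\sigma$ are $C^2$-close to $X$ and $\sigma$. The eight zeros persist as points $\omega$ at which $d\tilde\sigma$ is small. The value $\tilde\sigma(\omega)$ is the top eigenvalue at the corresponding stagnation point.

Since $D\tilde X(\omega)$ is invertible, cutting off linear functions in local charts gives a $C^3$-small function $F$ with $dF\circ D\tilde X=d\tilde\sigma$ at each $\omega$. The function $\tilde\sigma-\tilde X\cdot\nabla F$ is $C^2$-close to $\sigma$, and at each $\omega$ it has a critical point with value $\tilde\sigma(\omega)$. It is concave in fixed neighborhoods of these points and smaller elsewhere. Its maximum is therefore $\lambda=\max_\omega\tilde\sigma(\omega)$. Integration along trajectories gives

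$$e^{\lambda t}\le\tilde M(t)\le e^{2\max|F|}\,e^{\lambda t}.$$

Theorem 2 with $\varepsilon=0$ now yields $\delta(t)\asymp e^{-\lambda t}$, which completes the proof of Theorem 3. ∎

The competition raised by PM is thus decided in general by $\Lambda$, and near the 1:1:1 flow it is won by the stagnation points. We have not determined which invariant measure attains $\Lambda$ for ABC parameters far from 1:1:1. Nor do we know the exact subexponential factor in (2) when $M(t)e^{-\Lambda t}$ is unbounded.

## Appendix A. Proof of Lemma 2

The argument adapts the Wronskian method of Borel (1897), applied to single trajectories by Andersén (2000), to families that need not be entire in time. We use Borel's theorem in the following form: if $g_1,\dots,g_n$ are entire and no difference $g_i-g_j$ with $i\ne j$ is constant, then $e^{g_1},\dots,e^{g_n}$ are linearly independent over $\mathbb C$.

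Let $L_0=\{l\in\mathbb Q^d:l\cdot\partial_\xi G\equiv0\}$, a proper subspace of $\mathbb Q^d$. Call a subspace $L\supset L_0$ *closed* if each $l\in L$ admits a finite expansion

$$l\cdot\partial_sG=\sum_jb_j(s)\,e^{ik_j\cdot G},\qquad k_j\in L, \tag{A.1}$$

with $b_j$ holomorphic in $\Delta$. The space $\mathbb Q^d$ is closed. Choose a closed $L\ne L_0$ of least dimension, and write (A.1) for each vector of a basis of $L$.

For $k\in L_0$ the function $k\cdot G$ depends only on $s$. After grouping terms, we may thus assume that in each expansion the $k_j$ are distinct modulo $L_0$ and $b_j\not\equiv0$.

Let $L'$ be spanned by $L_0$ and all the $k_j$ that occur. Then $L'\subset L$ and $L'$ is closed. By minimality, $L'=L_0$ or $L'=L$. If $L'=L_0$, then $l\cdot\partial_sG$ is independent of $\xi$ for every $l\in L$, and any $l\in L\setminus L_0$ proves the lemma. It remains to exclude $L'=L$.

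Consider one of the expansions, with $n\ge1$ terms. For $s$ outside a discrete set, no difference $(k_i-k_j)\cdot G(s,\cdot)$ with $i\ne j$ is constant. By Borel's theorem, the normalized Wronskian

$$W=\det\big(e^{-ik_j\cdot G}\,\partial_\xi^{\,m}e^{ik_j\cdot G}\big)_{0\le m<n,\ 1\le j\le n}$$

is not identically zero. Differentiating (A.1) in $\xi$ and using Cramer's rule gives

$$b_jW\,e^{ik_j\cdot G}=Q_j. \tag{A.2}$$

Here $W$ and $Q_j$ are polynomials in derivatives, of order at least one, of functions $l\cdot G$ with $l\in L$.

Fix a closed disc $|s-s_*|\le2\rho$ in $\Delta$. For $R\ge1$ and $1\le\theta\le2$, let $\langle\cdot\rangle_\theta$ be the mean over the torus $|s-s_*|=\theta\rho$, $|\xi|=\theta R$. Put

$$T(\theta)=\sum\big\langle|\operatorname{Im}k_j\cdot G|\big\rangle_\theta,$$

the sum running over all the expansions. Constants below do not depend on $R$ or $\theta$.

By (A.2),

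$$(-\operatorname{Im}k_j\cdot G)^+\le\ln^+|Q_j|+\ln^+|b_jW|-\ln|b_jW| .$$

The mean of the plurisubharmonic function $\ln|b_jW|$ increases with both radii, so it is at least $-C$. The mean of $\operatorname{Im}k_j\cdot G$ is its value at $(s_*,0)$. Consequently

$$T(\theta)\le C+C\ln(2+N(\theta)),$$

where $N(\theta)$ is the maximum on the torus of the finitely many derivatives occurring in the $W$ and $Q_j$.

Since $L'=L$, each $l\cdot G$ with $l\in L$ is a linear combination of the $k_j\cdot G$ plus a function of $s$ alone. Poisson's formula and interior estimates then give

$$N(\theta)\le C\,(1+T(\theta'))\,(\theta'-\theta)^{-C}\qquad(1\le\theta<\theta'\le2).$$

Hence

$$T(\theta)\le\tfrac12T(\theta')+C+C\ln\frac1{\theta'-\theta},$$

and (4) shows that $T(1)\le C$ for every $R$.

By Poisson's formula, each $\operatorname{Im}k_j\cdot G$ is then bounded on $\{|s-s_*|\le\rho/2\}\times\mathbb C$. By Liouville's theorem $k_j\cdot G$ does not depend on $\xi$, so $k_j\in L_0$. This gives $L'=L_0$, contradicting $L'=L$. ∎
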